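# Periods of Verra fourfolds and involutions without generality assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camere, Kapustka, Kapustka and Mongardi showed that a general hyperkähler fourfold of $K3^{[2]}$-type with a non-symplectic involution with invariant lattice $U(2)\oplus E_8(-2)$ or $U(2)\oplus D_4(-1)$ comes from conics on a Verra fourfold. For the first lattice we prove this, up to birational modification, for every such pair, and we show that the moduli space is rational. For the second we determine the exceptional set, which has codimension four. The main tool is a global Torelli theorem for Verra fourfolds that includes the image of the period map.

## 1. Introduction

We work over $\mathbb C$. An *HK fourfold* means a hyperkähler manifold of $K3^{[2]}$-type.

A form $Q(x,y)$ of bidegree $(2,2)$ on $\mathbb P^2\times\mathbb P^2$ defines a *Verra fourfold* $V=\{w^2=Q(x,y)\}$. Two forms are *equivalent* if they differ by linear changes of $x$ and of $y$. The determinant of $Q$, as a quadratic form in $y$, is a sextic $d(x)$. We call $Q$ and $V$ *admissible* if $d=0$ is a reduced curve with only simple singularities. Every smooth $V$ is admissible (§5).

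Let $V$ be admissible. Over a general pair of lines $\ell\times m$ it is a smooth quartic del Pezzo surface, and eight of the ten conic pencils on this surface have bidegree $(1,1)$. Let $X_V$ be the normalization of $\check{\mathbb P}^2\times\check{\mathbb P}^2$ in the resulting cover of degree 8. Let $h_1,h_2$ be the pullbacks of the hyperplane classes. For general $V$, the variety $X_V$ is the double EPW quartic of [IKKR].

Write $\tau$ for the involution $w\mapsto -w$. Let $\iota$ act by $\operatorname{diag}(1,-1,-1)$ on both $x$ and $y$. If $Q$ is $\iota$-invariant, then $\iota$ has two lifts $\iota_\pm$ to $V$. These involutions all act on $X_V$.

### Previous results

The main theorem of [CKKM] concerns *general* pairs $(X,i)$, where $X$ is an HK fourfold and $i$ is a non-symplectic involution with invariant lattice $T$.

- If $T=U(2)\oplus E_8(-2)$, then $X\cong X_V$ for an $\iota$-invariant $V$.
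- If $T=U(2)\oplus D_4(-1)$, then $X$ comes from a $V$ with a $D_4$ singularity.

The authors deduce that both moduli spaces are unirational. The meaning of "general" is not made explicit.

Van Geemen [vG] related Verra fourfolds to Brauer classes on general K3 surfaces of degree two. A period map for Verra fourfolds is considered in [BGMP]. A Torelli theorem is proved in [JMM] when the associated K3 surface has Picard number one. I know of no earlier description of the image of the period map, and of no version of the theorem of [CKKM] without the generality assumption.

### New results

Let $Z=T^\perp\subset H^2(X,\mathbb Z)$. For both lattices $T$, the discriminant group $A_T$ carries a quadratic form $q$ with values in $\mathbb Z/2$, and $A_Z\cong A_T\oplus\mathbb Z/2$ (§2). Call $z\in Z^\vee$ *short* if it has type $(1,1)$ and $z^2\in\{-1,-\frac32\}$. Call $u\in A_T$ *odd* if $q(u)=1$, and *obstructed* if it is the $A_T$-component of a short vector.

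**Theorem A.** Let $(X,i)$ be any HK fourfold with a non-symplectic involution with invariant lattice $T$.

1. Let $T=U(2)\oplus E_8(-2)$. There is an admissible $\iota$-invariant $V$ such that $(X,i)$ is birational to $(X_V,\iota_+)$ or $(X_V,\iota_-)$. More precisely, $i$ is regular on a birational HK model $X'$ of $X$, and there is an equivariant birational morphism $X'\to X_V$. If there are no short vectors, then $V$ is smooth and $X\cong X_V$.
2. In (1), neither singular $V$ nor the passage from $X$ to $X'$ can be avoided in general.
3. Let $T=U(2)\oplus D_4(-1)$. Then $(X,i)$ is birational to some $(X_V,\tau)$, with $V$ admissible and $h_1,h_2$ spanning an orthogonal summand of $T$, if and only if one of the ten odd elements of $A_T$ is unobstructed. This fails on a nonempty closed subset of codimension exactly four. If no short vector has square $-1$, then $V$ has a $D_4$ singularity. In general it has a degeneration of one.

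Now let $e,f\in\operatorname{Pic}X$ span a primitive copy of $U(2)$, with $e^2=f^2=0$ and $(e,f)=2$. Put $\Lambda=\langle e,f\rangle^\perp$. The period of $(X,e,f)$ lies in $\mathcal D/G$, where $\mathcal D$ is the period domain of $\Lambda$ and $G$ is the group of isometries of $H^2(X,\mathbb Z)$ fixing $e$ and $f$. Call a period *good* if
$$\text{no } z\in\Lambda^\vee \text{ of type }(1,1)\text{ satisfies } -2<z^2<0 .$$

**Theorem B.**

1. For admissible $V$, the variety $X_V$ has a resolution by an HK fourfold, on which $h_1,h_2$ span a primitive $U(2)$. Taking periods gives a bijection from equivalence classes of admissible forms onto the good points of $\mathcal D/G$.
2. Suppose $(X,e,f)$ has good period, corresponding to $V$, and $e+f$ is nef. Then there is a birational morphism $X\to X_V$ pulling $(h_1,h_2)$ back to $(e,f)$.
3. $V$ is smooth if and only if $\Lambda$ has no $(1,1)$-class of square $-2$.

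**Theorem C.** The moduli space of pairs $(X,i)$ with $T=U(2)\oplus E_8(-2)$ is rational.

Theorem C is not covered by Ma's rationality theorems [Ma], since this $Z$ has no primitive embedding in the K3 lattice. Theorem A(1) is an analogue of Cossec's theorem that every complex Enriques surface has a nondegenerate pair of elliptic pencils [Co].

## 2. Quoted results and lattices

Let $L=U^3\oplus E_8(-1)^2\oplus\langle-2\rangle$. We use three groups of standard results.

**(T) Torelli** (Huybrechts, Verbitsky, Markman; see [Mar]). The period map of marked HK fourfolds is surjective and is a local isomorphism. A Hodge isometry taking a Kähler class to a Kähler class comes from an isomorphism. Birational automorphisms act faithfully on $H^2$. A non-symplectic involution deforms with $X$ as long as its invariant lattice stays algebraic [B2].

**(W) Walls** ([Mar], [BHT], [Mo]). A *wall class* is a class $\delta\in\operatorname{Pic}X$ with $\delta^2=-2$, or with $\delta^2=-10$ and $\delta/2\in L^\vee$. For projective $X$, the ample cone is a chamber of the positive cone cut out by the hyperplanes $\delta^\perp$.

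Let $W$ be the group generated by reflections in $(-2)$-classes. Every chamber is a $W$-translate of the ample cone of a birational HK model. The group $W$ acts simply transitively on the coarser chambers cut out by $(-2)$-classes alone, and one of these is the interior of the movable cone.

**(Y) Twisted sheaves** ([Y], [HS]; see also [BM, §6]). Let $S$ be a projective K3 surface with period $\omega$ and rational B-field $B$. The twisted Hodge structure on the Mukai lattice has period $(0,\omega,\omega\cdot B)$.

- For a general polarization, every algebraic Mukai vector of positive rank and square $-2$ is realized by a stable twisted sheaf.
- Let $x=(0,H,k)$ with $H$ effective and $H^2=2$. For generic stability, the moduli space is an HK fourfold whose $H^2$ is Hodge isometric to $x^\perp$. Its support morphism to $|H|$ corresponds to a multiple of $(0,0,1)$.
- For a twisted bundle $E$ of rank two, the middle component of the Mukai vector reduces mod 2 to $w_2(\mathbb P(E))$.

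**A model for the lattices.** In the K3 lattice $\Lambda_{K3}$, fix $H$ of square 2 in one summand $U$, and a primitive isotropic $\beta$ in another. In the Mukai lattice $\widetilde\Lambda$, where $(a,c,b)^2=c^2-2ab$, put
$$v=(0,H,0),\qquad e=(0,0,-1),\qquad f=(2,\beta,0),\qquad r=v+f-e=(2,H+\beta,1).$$
Then $L=v^\perp$ and $r^2=-2$. Let $M=\langle v,e,f\rangle$. The map $c\mapsto(0,c,c\cdot\beta/2)$ identifies $\{c\in H^\perp: c\cdot\beta\text{ even}\}$ with $\Lambda=M^\perp$. So a point of $\mathcal D$ is also the period of a K3 surface twisted by $B=\beta/2$.

If $x\in\widetilde\Lambda$ has projection $z\in\Lambda^\vee$, then
$$x^2=\tfrac12(x,v)^2+(x,e)(x,f)+z^2 .\tag{1}$$
Every $z\in\Lambda^\vee$ is such a projection, and $(x,e)$ is the rank of $x$.

Let $T=U(2)\oplus K$ be primitive in $L$, with $K=0$, $E_8(-2)$ or $D_4(-1)$. All squares in $T^\vee$ are integers. Hence no $(v+t)/2$ with $t\in T$ lies in $\widetilde\Lambda$, and $\mathbb Zv\oplus T$ is primitive. This has two consequences. By [N, Theorem 1.14.4], we may take the basis of $U(2)$ to be the above $e,f$. Also $A_Z\cong A_T\oplus\langle\xi\rangle$, where $\xi^2\equiv-\frac12$ and vectors of class $\xi$ lie in $L^\vee$.

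## 3. Admissible Verra fourfolds

**Lemma 3.1.** Admissible forms are GIT-stable for $SL_3\times SL_3$. In particular the action on them is proper, and they have a separated moduli space of dimension 19.

*Proof.* Suppose $Q$ has a limit under a one-parameter subgroup $(\lambda_1,\lambda_2)$. Then $d$ has a limit under $\lambda_1$. Sextics with simple singularities are stable [Sh], so $\lambda_1$ is trivial.

If $\lambda_2$ is nontrivial, with weights $a_1\ge a_2\ge a_3$, then the matrix entries $Q_{23}$ and $Q_{33}$ vanish. So $d=-Q_{13}^2Q_{22}$, which is not reduced. ∎

Let $\pi:S\to\mathbb P^2$ be the minimal resolution of the double plane branched along $d=0$. Put $H=\pi^*\mathcal O(1)$, and let $S^\circ$ be the complement of the contracted curves. The Clifford algebra
$$\mathcal Cl(Q)=\mathcal O\oplus\mathcal O(-1)^3\oplus\mathcal O(-2)^3\oplus\mathcal O(-3)$$
is generated by elements $\varphi_y$, linear in $y$, with $\varphi_y^2=Q(x,y)$. Its centre is the structure sheaf of the double plane.

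Away from the singular points of the sextic, $Q$ has corank at most one. So $\mathcal Cl(Q)$ is an Azumaya algebra on $S^\circ$. Its Brauer class extends to $S$, because residues supported on trees of rational curves vanish by the Artin–Mumford sequence [AM]. Thus on $S^\circ$ it equals $\mathcal End\,E$ for a twisted bundle $E$ of rank two on $S$.

The next proposition extends [CKKM, Theorem 5.1] to singular $V$. It uses the classical relation between sections of quadric surface bundles and line subbundles, as in [HT].

**Proposition 3.2.** Let $\mathcal J$ be the variety of pairs $(\ell,N)$, where $\ell$ is a line transverse to the sextic and $N$ is a twisted line bundle on $C=\pi^{-1}(\ell)$ with $\deg(E^\vee\otimes N)=0$. Then $X_V$ is irreducible and birational to $\mathcal J$ over $\check{\mathbb P}^2$. Hence, by (Y), it is birational to an HK fourfold.

*Proof.* The curve $C$ has genus two and $K_C=H|_C$. By the displayed decomposition, the traceless maps $E|_C\to E(H)|_C$ are exactly the $\varphi_y$.

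We first show that $E|_C$ is stable. A destabilizing subbundle $N_0$ would give a line bundle $\mathcal Hom(E|_C/N_0,N_0)\otimes K_C$ of degree at least 2. It has a nonzero section, which gives a nilpotent $\varphi_y\neq0$ vanishing at some point $p$. Then $Q(\cdot,y)$ vanishes on $\ell$, and $y$ lies in the kernel of $Q(\pi(p),\cdot)$. So $d|_\ell$ has a double zero, a contradiction.

A smooth $(1,1)$-conic over $\ell$ is a section $x\mapsto(x,y(x),w(x))$, with $y$ linear and $w$ quadratic. On $C$ put
$$\Phi_\pm=\varphi_{y(x)}\pm w(x):E\to E(2H).$$
Then $\Phi_+\Phi_-=0$. The threefold $V|_\ell$ is smooth, so the section misses the vertices of the singular fibres. Hence $\Phi_\pm$ vanish nowhere and have constant rank one.

Let $L_\pm=\ker\Phi_\mp$, so that $E/L_-\cong L_+(2H)$. The automorphism $\varphi_y\mapsto-\varphi_y$ of $\mathcal Cl(Q)$ covers the hyperelliptic involution. It exchanges the sections $L_\pm$ of $\mathbb P(E|_C)$, so $L_+$ and $L_-$ have the same degree. Therefore $N=L_+(H)$ is a point of $\mathcal J$.

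The subbundle $L_+$ determines $L_-$. It therefore determines $\Phi_+$ pointwise up to a scalar, and hence the conic.

Stability gives $\operatorname{Hom}(E|_C,N)=0$, so $\operatorname{Hom}(N,E(H)|_C)$ has dimension 2. Along a pencil of conics $N$ is constant, since an abelian surface contains no rational curve. The subbundles $L_+$ of the pencil therefore fill a dense subset of $\mathbb P\operatorname{Hom}(N,E(H)|_C)$.

Distinct pencils share no conic, so they give distinct $N$. Thus $X_V\dashrightarrow\mathcal J$ is injective on a dense open set. The source has pure dimension four and the target is irreducible of dimension four. ∎

The following is a version of the Matsusaka–Mumford argument [MM].

**Lemma 3.3.** Let $\mathcal X\to\mathbb D$ be a family of HK fourfolds over a disc, with line bundles $e,f$ such that $e+f$ is nef and big on $X_0$. Let $V_t$ be a family of admissible Verra fourfolds. Suppose that, for uncountably many $t$ in every neighbourhood of $0$, there is a birational morphism $X_t\to X_{V_t}$ pulling $(h_1,h_2)$ back to $(e,f)$. Then there is one for $t=0$. The same holds equivariantly if both families carry fibrewise involutions.

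*Proof.* Shrink $\mathbb D$. By base point freeness and Kawamata–Viehweg vanishing, $e+f$ defines a contraction $\mathcal X\to\overline{\mathcal X}$ whose fibres are the normal ample models of the $X_t$.

Let $\mathcal Y$ be the normalization of $\check{\mathbb P}^2\times\check{\mathbb P}^2\times\mathbb D$ in the cover of conic pencils. Its general fibre is $X_{V_t}$. Its central fibre $Y_0$ is a generically reduced Cartier divisor in a normal space, hence reduced. By Proposition 3.2, $Y_0$ is irreducible and not uniruled, with normalization $X_{V_0}$.

The graphs of the given isomorphisms $\overline X_t\cong Y_t$ lie in one relative Hilbert scheme. So after a finite base change we get a bimeromorphic map $\overline{\mathcal X}\dashrightarrow\mathcal Y$. Over $\mathbb D\smallsetminus0$ it is an isomorphism respecting the line bundles and the involutions.

Resolve $\mathcal X\dashrightarrow\mathcal Y$ by blowing up smooth centres. The exceptional divisors are ruled, so the component dominating $Y_0$ is the strict transform of $X_0$. Hence $\overline{\mathcal X}\dashrightarrow\mathcal Y$ is an isomorphism in codimension one. It respects the line bundles, because the central fibres are irreducible and principal. Taking relative Proj shows that it is an isomorphism. In particular $Y_0$ is normal, so $Y_0=X_{V_0}$. ∎

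## 4. From a good period to an equation

Fix a good $\omega\in\mathcal D$. Let $S$ be a marked K3 surface with period $\omega$ on which $H$ is nef, twisted by $\beta/2$. We will obtain $Q$ from a rigid twisted bundle on $S$. Such bundles were used for cubic fourfolds containing a plane in [APS].

There is no $c\in\operatorname{Pic}S$ with $c^2=0$ and $c\cdot H=1$, since (1) applied to $(0,c,0)$ would give $z^2=-\frac12$. So $|H|$ is base point free. It defines $\pi:S\to\mathbb P^2$, branched along a sextic with simple singularities. We have
$$H^0(2H)=\operatorname{Sym}^2H^0(H),\qquad H^0(3H)=\operatorname{Sym}^3H^0(H)\oplus\mathbb Cs,$$
where $s^2$ is the equation of the sextic. Define $S^\circ$ as before.

Let $E$ be a twisted bundle with Mukai vector $r$, and let $\mathfrak g$ be its bundle of traceless endomorphisms. Then $\chi(\mathfrak g)=0$ and $c_2(\mathfrak g)=6$.

A saturated rank-one subsheaf $N\subset E$ has quotient $N'\otimes I_Y$, with $N'$ locally free and $Y$ finite. Define $\Delta=\Delta(N)\in\operatorname{Pic}S$ by $\mathcal O(\Delta)=\mathcal Hom(N',N)\subset\mathfrak g$. Then
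$$\Delta\equiv H+\beta \pmod 2,\qquad \Delta^2=4\operatorname{length}(Y)-6,\qquad \Delta^2-\tfrac12(\Delta\cdot H)^2\le-8. \tag{2}$$
For the inequality, let $z$ be the projection of the Mukai vector of $N$. By (1), the left side equals $4z^2$. It is negative because $\Delta\notin\mathbb ZH$, and goodness gives the bound.

Call $E$ *$H$-stable* if $\Delta(N)\cdot H<0$ for all $N$. Since $\Delta\cdot H$ is even, (2) then gives
$$\Delta(N)\cdot H\le-2,\quad\text{and equality forces }\Delta^2=-6\text{ and }Y=\emptyset. \tag{3}$$
In the case of equality we call $N$ *maximal*.

**Lemma 4.1.** An $H$-stable $E$ exists, and $H^*(\mathfrak g)=0$. Over a small ball $\Omega\ni\omega$ of good periods, $\mathbb P(E)$ deforms to a family $\mathbb P(E_t)$ with every $E_t$ being $H$-stable. If $H$ is ample, then $\mathbb P(E)$ is determined up to unique isomorphism by $(S,H,\beta\bmod2)$.

*Proof.* The hyperplanes $\Delta^\perp$ with $-6\le\Delta^2<0$ are locally finite in the positive cone. Choose a general ample $H'$ so close to $H$ that none of them strictly separates $H'$ from $H$. By (Y) there is an $H'$-stable sheaf $E$ with vector $r$, and it is slope-stable because $H'$ is general.

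The double dual of $E$ is stable, with Mukai square $-2-4\operatorname{length}(E^{\vee\vee}/E)$. So $E$ is locally free. Our choice of $H'$ gives $\Delta(N)\cdot H\le0$, and (2) excludes equality. Since $E$ is simple and $\chi(\mathfrak g)=0$, we get $H^*(\mathfrak g)=0$.

As $H^2(\mathfrak g)=0$, the bundle $\mathbb P(E)$ deforms with $S$, keeping $w_2$ and $c_2(\mathfrak g)$. Suppose $N\subset E_t$ has $\Delta\cdot H\ge0$. Restricting $\mathcal O(\Delta)\subset\mathfrak g_t$ to a family of smooth curves in $|H|$ bounds $\Delta\cdot H$, by semicontinuity. Since $\Delta^2\ge-6$, only finitely many classes $\Delta$ can occur near $\omega$.

For each such class, consider the set of $t$ where $\Delta$ is algebraic and $\mathfrak g_t(-\Delta)$ has a nonzero nilpotent section. This set is closed and misses $\omega$. So we may shrink $\Omega$ to avoid it.

Finally, a $\mathbb P^1$-bundle with $w_2=H+\beta$ and $c_2(\mathfrak g)=6$ comes from a twisted bundle with vector $r$. Two stable such bundles have $\chi(E,E')=2$, so they are isomorphic. The isomorphism of $\mathbb P^1$-bundles is unique, because $E$ is simple and $\operatorname{Pic}S$ is torsion-free. ∎

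On $\mathfrak g$ we use the form $(\varphi,\psi)=\frac12\operatorname{tr}(\varphi\psi)$, so that $\varphi^2=(\varphi,\varphi)$. We trivialize $\bigwedge^3\mathfrak g$ by $([\varphi,\varphi'],\varphi'')$. The square of a triple wedge product is then a nonzero constant times the Gram determinant.

**Lemma 4.2.** Suppose $E$ is $H$-stable and $\rho(S)\le2$. Then any three linearly independent sections $\varphi_1,\varphi_2,\varphi_3$ of $\mathfrak g(H)$ have nonzero wedge product.

*Proof.* We first establish three facts. Degrees are computed on a general curve of $|H|$, which lies in $S^\circ$.

*(a) $H^0(S^\circ,\mathfrak g(nH))=0$ for $n\le0$.*

It suffices to treat $n=0$. A nonzero section has constant eigenvalues. So it either splits $E|_{S^\circ}$ or is a section of some $\mathcal O(\Delta(N))$. Both contradict stability.

*(b) $\mathfrak g(H)$ has no nonzero nilpotent section on $S^\circ$, and $h^0(S,\Delta(N)+2H)\le2$ for all $N$.*

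There is at most one contracted curve $\Gamma$. The class $\Delta+H$ cannot be a multiple $k\Gamma$, including $k=0$. Indeed (3) would give $k=\pm2$, and then (2) would give $\beta\equiv0\pmod 2$.

A nonzero nilpotent section is a section of some $\mathcal O(\Delta+H)$ on $S^\circ$. This bundle has degree at most zero, so it is trivial on $S^\circ$. We have just excluded this.

If $h^0(\Delta+2H)\ge3$, the moving part has degree at most 2. It is not a multiple of an elliptic pencil, since elliptic curves have degree at least 2. So it has positive square, and it equals $H$ by the Hodge index theorem. Then $\Delta+H$ is supported on $\Gamma$, which is again excluded.

*(c) There are only countably many maximal subsheaves.*

Otherwise two distinct ones are isomorphic to the same $N$. The determinant of $N\oplus N\to E$ is nonzero and has degree 2, so it vanishes at some $p\in S^\circ$. Hence some nonzero map $N\to E$ vanishes at $p$. Its saturation is maximal, so it is a subbundle by (3), of the same degree as $N$. The map can therefore vanish only on $\Gamma$, a contradiction.

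*Two linearly independent sections $\varphi,\varphi'$ of $\mathfrak g(H)$ are generically independent.* Otherwise, by (b), their ratio equals $(\varphi,\varphi')/(\varphi,\varphi)$, a rational function on $\mathbb P^2$. Write it as $p'/p$ with coprime forms of degree $n\ge1$. Then $\varphi/p$ is a section of $\mathfrak g((1-n)H)$ on $S^\circ$, contradicting (a).

Now suppose $\sum p_j\varphi_j=0$ is a nontrivial relation over $\mathbb C(S)$. By the previous paragraph, the $p_j$ are linearly independent over $\mathbb C$. There is a nonzero rational section $\psi$, orthogonal to all $\varphi_j$, with
$$([\varphi_2,\varphi_3],[\varphi_3,\varphi_1],[\varphi_1,\varphi_2])=(p_1,p_2,p_3)\,\psi .$$
If $\psi$ were nilpotent, the brackets would be three independent sections of some $\mathcal O(\Delta+2H)$, contradicting (b).

So the Gram matrix of the $\varphi_j$ has rank two and kernel $(p_j)$. We may therefore take the $p_j$ to be coprime forms on $\mathbb P^2$ of degree $n\ge1$. Then $\psi\in H^0(S^\circ,\mathfrak g((2-n)H))$, and (a) gives $n=1$. Choose coordinates with $p_j=x_j$.

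Put $\varphi_y=\sum y_j\varphi_j$. The form $\varphi_y^2$ has bidegree $(2,2)$ and is unchanged by $y\mapsto y+\lambda x$. It is therefore a quadratic form in $x\wedge y$. This ternary form is nondegenerate, since a totally isotropic plane would give a nilpotent $\varphi_y$. After a simultaneous linear change of $x$ and $y$,
$$\varphi_y^2=(x\cdot x)(y\cdot y)-(x\cdot y)^2,\qquad \psi^2=-4\,(x\cdot x).$$
The second formula follows from $[\varphi,\varphi']^2=4(\varphi,\varphi')^2-4\varphi^2\varphi'^2$.

If $4c^2=y\cdot y$, then $(\varphi_y+c\psi)^2=-(x\cdot y)^2$. So for every linear form $l\neq0$ there is $\varphi\in H^0(S^\circ,\mathfrak g(H))$ with eigenvalues $\pm l$.

Let $N_\pm\subset E$ be its saturated eigensheaves. The determinant of $N_+\oplus N_-\to E$ has degree $-\frac12(\Delta(N_+)+\Delta(N_-))\cdot H\ge2$. It divides $l$ on $S^\circ$, because $\varphi+l$ kills $N_-$, has image in $N_+(H)$, and equals $2l$ on $N_+$. Since $l$ has degree 2, both $N_\pm$ are maximal, and together they determine the line $l=0$. This contradicts (c). ∎

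**Lemma 4.3.** Suppose $\varphi_1,\varphi_2,\varphi_3\in H^0(\mathfrak g(H))$ have wedge product $s$. Then $Q(x,y)=\varphi_y^2$ is admissible, and $\mathcal Cl(Q)\to\pi_*\mathcal End\,E$ is an isomorphism. In particular the $\varphi_j$ form a basis of $H^0(\mathfrak g(H))$.

*Proof.* The discriminant of $Q$ is a nonzero multiple of $s^2$. Over $S^\circ$ the map is a homomorphism of Azumaya algebras of the same rank, hence an isomorphism. Its source is locally free and its target is torsion-free, so it is an isomorphism everywhere. ∎

**Proposition 4.4.** After shrinking $\Omega$, there are holomorphic families of sections $\varphi_1,\varphi_2,\varphi_3$ of $\mathfrak g_t(H)$ with wedge product $s$ for every $t\in\Omega$. They define a holomorphic family of admissible forms $Q_t$.

*Proof.* First suppose $\operatorname{Pic}S_t=\mathbb ZH$, and drop $t$ from the notation. The algebraic Mukai lattice is $M$, in which all ranks are even. So the Brauer class is nontrivial.

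The covering involution $\sigma$ fixes $H$ and $\beta\bmod 2$, so it lifts to an involution of $\mathbb P(E)$ by Lemma 4.1. It acts nontrivially on $\mathfrak g$ along the ramification curve $R$. Otherwise $\mathbb P(E)$ would descend to $\mathbb P^2$, whose Brauer group is zero. Its eigenvalues along $R$ are therefore $(1,-1,-1)$.

Let $F$ be the anti-invariant part of $\pi_*\mathfrak g$, a bundle of rank three. The cokernel of $\pi^*F\to\mathfrak g$ is a line bundle on $R\in|3H|$, so $c_1(F)=-3$. Since $\chi(F)=0$, restriction to a line gives $\chi(F(1))=3$. Also $H^2(\mathfrak g(H))=0$ by Serre duality.

So there are three independent anti-invariant sections of $\mathfrak g(H)$. Their wedge product is anti-invariant, and it is nonzero by Lemma 4.2. Hence it is a nonzero multiple of $s$, and $h^0(\mathfrak g(H))=3$ by Lemma 4.3.

Now let $\mathcal W$ be the direct image of $\mathfrak g(H)$ on $\Omega$. It has rank three. It is the kernel of a map of vector bundles that computes $H^0$ on every fibre. So it is reflexive. Outside an analytic subset $\Sigma$ of codimension at least two, it is locally free and its fibres inject into $H^0(\mathfrak g_t(H))$.

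By the first part and density, the wedge product of a local frame of $\mathcal W$ on $\Omega\smallsetminus\Sigma$ has the form $c(t)s$. If $c$ vanished somewhere, it would vanish on a divisor. A very general point of any divisor has $\rho(S_t)\le2$, and there Lemma 4.2 gives $c\ne0$. So $c$ has no zeros.

Choose a section $\zeta$ of the family of surfaces that avoids $s=0$. The evaluation map $\mathcal W\to\zeta^*\mathfrak g(H)$ is an isomorphism outside $\Sigma$. By reflexivity it is an isomorphism everywhere. So $\mathcal W$ is free near $\omega$. For a frame, $c$ has no zeros outside $\Sigma$, hence none at all. Rescale the frame to get $c=1$. ∎

**Lemma 4.5.** The form $Q_\omega$ has corank one at a singular point $x$ of its sextic if and only if $\beta\cdot\Gamma$ is even for every curve $\Gamma$ contracted to $x$.

*Proof.* If the corank is one, then $\mathcal End\,E$ is pulled back from an Azumaya algebra on the double plane near $x$. So $w_2\cdot\Gamma=0$, which means that $\beta\cdot\Gamma$ is even.

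Conversely, $\chi(\mathcal Cl(Q_\omega))=2=\chi(\mathcal End\,E)$, so Lemma 4.3 gives $R^1\pi_*\mathcal End\,E=0$. Hence $H^1(\mathcal End\,E|_\Gamma)=0$. If $\beta\cdot\Gamma$ is even, it follows that $\mathcal End\,E|_\Gamma$ is trivial.

A bundle that is trivial on each exceptional curve of a rational double point is trivial near the exceptional set. Indeed it is trivial on the reduced tree, and sections lift along Laufer's computation sequences, whose successive kernels are $\mathcal O_\Gamma(n)$ with $n\ge-1$.

So the Clifford algebra of $Q_\omega(x,\cdot)$ surjects onto $M_2(\mathbb C)$. This forces the form to have rank at least two. ∎

## 5. Proof of Theorem B

**Step 1: very general periods.** The sextics of the forms $Q_t$, $t\in\Omega$, have 19 moduli. So the $Q_t$ are Zariski dense in the moduli space of Lemma 3.1. For very general $t$, the discriminant of the second projection is therefore also smooth.

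For such $t$, let $X$ be the moduli space of twisted sheaves on $S_t$ with vector $v$. The sheaves $N$ of Proposition 3.2 have vector $(0,H,k)$ and satisfy $\chi(E,N)=-2$, which forces $k=0$. So $X$ is birational to $X_{V_t}$.

We have $\operatorname{Pic}X=\langle e,f\rangle$, which contains no wall classes. So $X$ has no other HK model. Proposition 3.2, applied to both projections, then shows that both maps $X\dashrightarrow\check{\mathbb P}^2$ are morphisms.

The classes $h_1,h_2$ are nef and isotropic, and $h_1$ is proportional to $e$. The Fujiki relation gives $8=h_1^2h_2^2=2(h_1,h_2)^2$. Hence $(h_1,h_2)$ is the pair $(e,f)$, up to the sign of the marking. Their sum is ample, so $X=X_{V_t}$.

**Step 2: good periods.** Let $(X,e,f)$ have good period $\omega$, with $e+f$ nef. Deform it over a very general disc in $\Omega$ through $\omega$. By Step 1, (T) and Lemma 3.3, we obtain the required morphism $X\to X_{V_\omega}$.

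By (T) and (W), every point of $\mathcal D$ is the period of some $(X,e,f)$ with $e+f$ nef. So every good period is attained.

**Step 3: arbitrary admissible forms.** Forms with smooth sextic make up a connected set, which contains some of the forms in Proposition 4.4. For all of them, the triple $(H^2(S,\mathbb Z),H,w_2(\mathbb P(E)))$ is therefore isometric to $(\Lambda_{K3},H,H+\beta)$.

Let $Q$ be admissible. Choose a disc of forms $Q^t$ with $Q^0=Q$, with smooth sextic for $t\ne0$ and with Picard number one for very general $t$. After a base change, the double planes have a simultaneous resolution. Marking it as above gives a holomorphic family of periods $\omega_t\in\mathcal D$.

For very general $t$, the Clifford bundle has $\chi(\mathcal End\,E)=2$ and has no rank-one subsheaves. By Lemma 4.1 it is the bundle of §4, so $Q^t$ is equivalent to $Q_{\omega_t}$.

Take $(X,e,f)$ of period $\omega_0$ with $e+f$ nef, and deform it along $\omega_t$. Step 2 and Lemma 3.3 give a birational morphism $X\to X_V$ with $h_1=e$ and $h_2=f$. In particular $e$ and $f$ are both nef.

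We claim that $\omega_0$ is good. Otherwise some algebraic $x\in\widetilde\Lambda$ has projection $z$ with $-2<z^2<0$. Adding elements of $M$ changes the three pairings in (1) by arbitrary even integers. So we may assume $k=(x,v)\in\{0,1\}$, and that one of the following holds.

- $(x,e)=0$. Then (1) forces $k=1$ and $x^2=0$. This gives $c\in\operatorname{Pic}S_0$ with $c^2=0$ and $c\cdot H=1$, which is impossible because $|H|$ is base point free.
- $(x,e)=1$ and $(x,f)\in\{-1,-2\}$. Then $x'=x-kv/2\in L^\vee$ has square $(x,f)+z^2\in(-4,-1)$. This square is $-2$ if $k=0$ and $-\frac52$ if $k=1$. So $x'$ or $2x'$ is a wall class that is positive on $e$ and negative on $f$. This is impossible because both are nef.

Thus $\omega_0$ is good. By separatedness (Lemma 3.1), $Q$ is equivalent to $Q_{\omega_0}$.

**Step 4: injectivity.** An element $g\in G$ extends to $\widetilde\Lambda$, fixing $v,e,f$. It induces an isometry of $e^\perp/e=\Lambda_{K3}$ that fixes $H$ and $\beta\bmod2$.

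Consider families as in Proposition 4.4 near $\omega$ and near $g\omega$. By the Torelli theorem for K3 surfaces and Lemma 4.1, $Q_t$ and $Q_{gt}$ are equivalent for very general $t$. By separatedness, so are $Q_\omega$ and $Q_{g\omega}$. This proves (1) and (2).

**Step 5: smoothness.** A Verra fourfold is smooth if and only if its sextic has only nodes and $Q$ has corank two at each node (cf. [B1]). To see this, consider each corank.

- At corank one, the local equation is $w^2=y_1^2+y_2^2+d(x)$.
- At corank two, write $Q=y_1^2+ay_2^2+2by_2y_3+cy_3^2$. Smoothness means that the linear parts of $a,b,c$ define a base point free pencil of binary quadrics. Equivalently, $b^2-ac$ has a node.
- At corank three, $V$ is singular at the common zeros of the two conics obtained by differentiating $Q$ in $x$.

On the other hand, the contracted curves form a basis of the root system of $H^\perp\cap\operatorname{Pic}S$. So $\Lambda$ has no algebraic $(-2)$-class exactly when these curves are disjoint and all have $\beta\cdot\Gamma$ odd. Now apply Lemma 4.5. ∎

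## 6. Choosing $U(2)$ in the invariant lattice

Let $(X,i)$ have invariant lattice $T=U(2)\oplus K$, with $K=E_8(-2)$ or $D_4(-1)$. There is an invariant ample class, so $Z$ contains no wall class. Conversely, by (T) and (W), every period in $Z_{\mathbb C}$ with this property comes from such a pair.

Let $\Theta$ be the group of $(1,1)$-classes in $Z^\vee$. Give it the positive definite integral form $\langle x,y\rangle=-2(x,y)$, and call $\langle x,x\rangle$ the *norm* of $x$. Short vectors are those of norm 2 or 3.

Write the class of $x$ in $A_Z$ as $u(x)+\varepsilon(x)\xi$, and let $b$ be the polar form of $q$. Then
$$\langle x,x\rangle\equiv2q(u(x))+\varepsilon(x)\pmod4,\qquad \langle x,y\rangle\equiv b(u(x),u(y))+\varepsilon(x)\varepsilon(y)\pmod2. \tag{4}$$
Since $Z$ contains no wall class,
$$\Theta\text{ has no vector of norm }1,\text{ none of norm }4\text{ and class }0,\text{ and none of norm }5\text{ and class }\xi. \tag{5}$$

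**Lemma 6.1.** Every odd $u\in A_T$ equals $(e+f)/2$ for some splitting $T=\langle e,f\rangle\oplus K$. The period of $(X,e,f)$ is good if and only if $u$ is unobstructed.

*Proof.* The first claim follows from Witt's theorem and the surjectivity of $O(T)\to O(A_T)$ [N, Theorem 3.6.3].

Let $z\in\Lambda^\vee$ be algebraic with $-2<z^2<0$. Write $z=z_Z+z_K$ with $z_Z\in Z^\vee$ and $z_K\in K^\vee$. Suppose $z_K\ne0$. Then $z_K^2=-1$, and (5) forces $z_Z=0$. Since $M\oplus K$ is primitive, this gives $z\in K$, which is impossible because $K$ is even.

So $z\in Z^\vee$, and $z$ is short by (5). A vector $z\in Z^\vee$ lies in $\Lambda^\vee$ exactly when $u(z)\in\langle e/2,f/2\rangle$. For short $z$ the class $u(z)$ is odd, and the only odd element of this subgroup is $(e+f)/2$. ∎

**Proposition 6.2.** If $K=E_8(-2)$, then some odd element of $A_T$ is unobstructed.

*Proof.* Here $\operatorname{rk}\Theta\le11$. The space $A_T\cong\mathbb F_2^{10}$ has 496 odd elements. For a fixed odd $u$, exactly 240 odd elements $u'$ have $b(u,u')=1$, and 255 odd elements $u'\ne u$ have $b(u,u')=0$.

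Call vectors of norm 2 *roots*. By (5), a root $\alpha$ pairs to $0$ or $\pm1$ with every short vector other than $\pm\alpha$.

Each $u$ is represented by at most one pair $\pm x$ of short vectors. Indeed, for two such pairs $\pm x$ and $\pm y$, (4) shows that one of $x\pm y$ violates (5).

Suppose all 496 odd classes are represented, by vectors $x_u$. Let $\nu$ of these be roots. Consider the symmetric operator
$$F(y)=\sum_u\langle x_u,y\rangle x_u,\qquad \operatorname{tr}F=1488-\nu .$$
For a root $\alpha$, (4) gives $\langle F\alpha,\alpha\rangle=4+240$. The reflection in $\alpha$ permutes the short vectors, so it commutes with $F$. Hence $F=122$ on the span of the roots.

*Upper bound for $\nu$.* Take an irreducible component of the root system, of rank $n$. The norms of the projections of the $x_u$ to its span add up to $122n$. A vector of norm 3 projects to zero or to a minuscule weight. This excludes the following components.

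- For $E_8$, the sum is $240<976$.
- For $E_7$, the sum is at most $2\cdot63+\frac32\cdot433<854$.
- For $D_n$ with $8\le n\le11$, minuscule weights have norm $1$ (vector) or $n/4<3$ (spinor). A vector of norm 3 with spinor projection has a nonzero orthogonal component. Its Weyl orbit therefore accounts for $2^{n-1}$ distinct pairs. For $n=8,9,10,11$ there are at most $3,1,0,0$ such orbits. The sum is then at most $936,888,586,606$ respectively, which is less than $122n$.

Every remaining component is $A_n$ with $n\le11$, $D_n$ with $n\le7$, or $E_6$. Each has at most $6n$ positive roots, so $\nu\le66$.

It follows that $\operatorname{tr}F>122\cdot11$. So the roots do not span $\Theta_{\mathbb Q}$, and they have rank at most 10. If $D_7$ or $E_6$ occurs, then $\nu\le48$. Otherwise each component has at most $\frac{11}2n$ positive roots. In all cases
$$\nu\le55 .$$

*Lower bound for $\nu$.* Let $x=x_u$ have norm 3, and let $m_x$ be the number of pairs of roots not orthogonal to $x$. By (4), exactly $255-(\nu-m_x)$ pairs of norm 3 have product $\pm1$ with $x$. The pairs with product $\pm2$ are the $\pm(x-\alpha)$, where $\alpha$ is a root with $\langle x,\alpha\rangle=1$. There are $m_x$ of these. Hence
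$$\langle Fx,x\rangle=9+m_x+(255-\nu+m_x)+4m_x=264-\nu+6m_x .$$
Since $\sum m_x\le240\nu$, we obtain
$$\operatorname{tr}F^2=\sum_u\langle Fx_u,x_u\rangle\le244\nu+(496-\nu)(264-\nu)+1440\nu=\nu^2+924\nu+130944 .$$
The Cauchy–Schwarz inequality gives $11\operatorname{tr}F^2\ge(1488-\nu)^2$. Together these yield
$$\nu^2+1314\nu\ge77376 .$$
For $\nu\le55$ the left side is at most $75295$, a contradiction. ∎

## 7. Proof of Theorem A

Suppose an unobstructed odd class exists. For $K=E_8(-2)$ this always holds, by Proposition 6.2. By Lemma 6.1, choose a splitting $T=\langle e,f\rangle\oplus K$ with good period and with $e+f$ in the positive cone.

**The model $X'$.** Take a general $\kappa\in T_{\mathbb R}$ close to $e+f$. It lies on no wall, so its chamber is $g(\operatorname{Amp}X')$ for some $g\in W$ and some HK model $X'$. Both the movable cone and the $(-2)$-chamber of $\kappa$ are $i^*$-invariant. By simple transitivity, $g$ commutes with $i^*$.

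Replace the splitting by its image under $g^{-1}$. Then $e+f$ is nef on $X'$, and the period $\omega$ is still good. The involution $i$ is regular on $X'$ because it fixes the ample class $g^{-1}\kappa$.

Take a very general disc through $\omega$ in $\Omega\cap\mathbb P(Z_{\mathbb C})$. Over it we have the deformation $(X_t,i_t)$ of $(X',i)$ and the forms $Q_t$. For very general $t$ we have $\operatorname{Pic}X_t=T$, and Theorem B gives $X_t\to X_{V_t}$. By Lemma 3.3, it suffices to identify $i_t$ for these $t$.

**Automorphisms fixing $e$ and $f$.** Let $\mathcal A$ be the group of birational automorphisms of $X_t$ that fix $e$ and $f$. An element of $\mathcal A$ acts as $\pm1$ on $Z$, which is a transcendental lattice of odd rank. So it acts trivially on $A_T$.

- If $K=E_8(-2)$, it acts as $\pm1$ on $K$. So $|\mathcal A|\le4$.
- If $K=D_4(-1)$, it acts on $K$ through the Weyl group. After composing with $i_t$ if necessary, it lies in $W$ and preserves the movable cone, so it is trivial. Hence $\mathcal A=\{1,i_t\}$.

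The involution $\tau$ is a nontrivial element of $\mathcal A$. Indeed, on each del Pezzo surface $D$ it sends a pencil $|c|$ to $|-K_D-c|$.

### Proof of (1)

Let $t$ be very general, so that $\operatorname{Pic}S_t=\mathbb ZH\oplus E_8(-2)$ and $H$ is ample. The isometry that is $-1$ on $K$ and $+1$ on $K^\perp$ belongs to $G$. As in Step 4, it induces a symplectic involution $j$ of $S_t$ fixing $H$ and $\beta\bmod2$.

By Lemma 4.1, $j$ lifts to an involution of $\mathbb P(E_t)$. So it acts on $H^0(H)$ and on $H^0(\mathfrak g_t(H))$, preserving $Q_t$. Its action on $H^0(H)$ is not scalar, since $j$ is neither the identity nor the covering involution.

Suppose its action on $H^0(\mathfrak g_t(H))$ were scalar. Then
$$Q_t=x_1^2\,p(y)+Q'(x_2,x_3;y).$$
Choose $y\ne0$ at which both $p$ and the discriminant of the binary form $Q'(\cdot\,;y)$ vanish. Then $\varphi_y^2=l^2$ for a linear form $l$, possibly zero. So $\ker(\varphi_y-l)$ is a twisted sheaf of rank one. This is impossible, because all vectors of $M\oplus K$ have even rank.

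Thus $Q_t$ is fixed by a conjugate of $\iota$. By Lemma 3.1, the stabilizers form a finite family over the disc. After a base change and a holomorphic change of coordinates, every $Q_t$ is therefore $\iota$-invariant, including the central one. For very general $t$ we get $\mathcal A=\{1,\tau,\iota_+,\iota_-\}$.

We check that $i_t\ne\tau$. The class $e+f$ is ample on $X_t$, since $T$ contains no wall classes. So the isometry that is $1$ on $\langle e,f\rangle$ and $-1$ on $\Lambda$ comes from an involution, which deforms with $(X_t,e,f)$. On a very general deformation it is the only nontrivial automorphism fixing $e$ and $f$, so it equals $\tau$. By Lemma 3.3, $\tau$ acts as $-1$ on $\Lambda$ for $X_t$ too, whereas $i_t$ fixes $K$.

Hence $i_t\in\{\iota_+,\iota_-\}$. One of the two signs occurs uncountably often in every neighbourhood of the centre. Lemma 3.3 now gives the equivariant morphism $X'\to X_V$.

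Finally, suppose there are no short vectors. Let $\delta$ be a wall class. Write $\delta$ (if $\delta^2=-2$) or $\delta/2$ (if $\delta^2=-10$) as $z_T+z_Z\in T^\vee\oplus Z^\vee$. Both components are nonzero, since neither $T$ nor $Z$ contains a wall class. If $z_T^2<0$, then $z_Z^2\ge-\frac32$, so $z_Z$ would be short by (5).

So no wall meets the positive cone of $T$, and $e+f$ is ample on $X$. Then $X\cong X_V$, and $V$ is smooth by Theorem B(3). ∎

### Proof of (3)

If an unobstructed odd class exists, then $\tau=i_t$ for very general $t$, and Lemma 3.3 applies. The converse follows from Theorem B(1) and Lemma 6.1.

Suppose no short vector has square $-1$. Decompose a root of $H^\perp\cap\operatorname{Pic}S$ as $z_Z+z_K$. Then $z_K^2\neq-1$, so the root lies in $K$ or is orthogonal to $K$. The roots of $K$ therefore form a component of type $D_4$, and it is contained in $\Lambda$.

By Lemma 4.5, $V$ has local equation $w^2=y_1^2+y_2^2+d(x)$ with $d$ of type $D_4$. An arbitrary $\omega$ is a limit of such periods, which gives the degeneration statement.

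The ten odd elements span $A_T\cong\mathbb F_2^4$. So the exceptional set is a locally finite union of subdomains of codimension at least four.

For equality, use $Z\cong U\oplus U(2)\oplus D_4(-1)\oplus E_8(-1)\oplus\langle-2\rangle$. The lattice $Z^\vee(2)$ contains $U\oplus D_4(-1)$, and hence a copy of $A_4(-1)$. This copy is primitive because its determinant is squarefree. Choose a period with $\Theta=A_4$.

Since $\det A_4$ is odd, (4) shows that $\Theta/2\Theta$ injects into $A_Z$. So the algebraic part of $Z$ is $2\Theta$, which contains no wall class, and the period comes from a pair $(X,i)$. The ten pairs of roots obstruct all ten odd classes. ∎

### Proof of (2)

Put $E_{10}=U\oplus E_8(-1)$. Write $L=E_{10}\oplus E_{10}\oplus U\oplus\mathbb Z\delta$ with $\delta^2=-2$, and let $T$ be the diagonal copy of $E_{10}(2)$.

*Singular $V$ are needed.* Fix $A_4(-1)\subset E_{10}$. Take a pair for which the algebraic part of $Z$ is $\{(\alpha,-\alpha):\alpha\in A_4(-1)\}$. This lattice contains no wall class.

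In any realization as in (1), the classes $h_1,h_2$ determine a splitting $E_{10}=U\oplus E_8(-1)$. The roots of $A_4$ are the differences of five basis vectors, and $U/2U$ has four elements. So some root $\alpha$ projects to zero in $U/2U$.

Then $\alpha$ is congruent mod 2 to a root $\alpha'$ of $E_8(-1)$. The class $\frac12(\alpha'+\alpha,\alpha'-\alpha)$ is an algebraic $(-2)$-class in $\Lambda$. So $V$ is singular by Theorem B(3).

*The model $X'$ is needed.* Let $\alpha_1,\dots,\alpha_{10}$ be simple roots of $E_{10}$. Their closed Weyl chamber contains exactly one isotropic ray. The Weyl vector $\varrho$, defined by $(\varrho,\alpha_k)=1$, has $\varrho^2=1240$. Consider the primitive sublattice
$$Z_0=\{(\alpha,-\alpha)+(\alpha,\varrho)\delta:\alpha\in E_{10}\}\subset Z .$$
Its quadratic form is $2\alpha^2-2(\alpha,\varrho)^2$. This is negative definite, because $1240\,\alpha^2\le(\alpha,\varrho)^2$.

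The value $-2$ would require $\alpha^2=0$ and $(\alpha,\varrho)=\pm1$. This is impossible, since the coordinates of an isotropic vector in the basis $\alpha_k$ all have the same sign. A vector of $Z_0$ lying in $2L^\vee$ lies in $2Z_0$, so it does not have square $-10$. Hence $Z_0$ contains no wall class.

So there is a pair $(X,i)$ for which the algebraic part of $Z$ is $Z_0$ and some invariant class in the Weyl chamber is ample. The classes $(2\alpha_k,0)+\delta$ are wall classes of square $-10$. They confine the invariant nef cone to the closed Weyl chamber.

An equivariant birational morphism $X\to X_V$ would give two non-proportional invariant nef isotropic classes $h_1,h_2$. This is impossible. ∎

## 8. Proof of Theorem C

We use the rescaled dual lattice, as Kondō did for Enriques surfaces [Ko].

The moduli space is birational to an arithmetic quotient of the period domain $\mathcal D_Z$ ([J], [CKKM, §4]). Every isometry of $Z$ preserves the subgroup $A_T\subset A_Z$ of elements with integral square. Since $O(T)\to O(A_T)$ is onto, it extends to $L$.

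After changing the sign on $T$ if necessary, the extension preserves the positive cone. For a very general pair this is the ample cone. By (T), the moduli space is therefore birational to $\mathcal D_Z/O(Z)$.

By the classification of 2-elementary lattices,
$$Z\cong U\oplus U(2)\oplus E_8(-2)\oplus\langle-2\rangle,\qquad Z^\vee(2)\cong U(2)\oplus U\oplus E_8(-1)\oplus\langle-1\rangle .$$
The even sublattice of $Z^\vee(2)$ is $Z'=U(2)\oplus U\oplus E_8(-1)\oplus\langle-4\rangle$, and $Z^\vee(2)=Z'+2Z'^\vee$. Hence $\mathcal D_Z/O(Z)=\mathcal D_{Z'}/O(Z')$.

Let $P=U\oplus D_4(-1)\oplus A_3(-1)$. The negative of its discriminant form is $q_{D_4}\oplus\langle\frac34\rangle$. Let $g$ generate the second summand, and let $x,y$ be a basis of the first. Then $g+x$ has square $-\frac14$ mod 2. Its orthogonal complement $\langle x,y+2g\rangle$ is the discriminant form of $U(2)$. By Nikulin's uniqueness theorem [N], $Z'$ is the orthogonal complement of $P$ in $\Lambda_{K3}$.

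The only elements of $A_P$ with the same square as $g$ are $\pm g$. So $O(A_P)=S_3\times\{\pm1\}$, and this group is realized by the diagram automorphisms of $D_4+A_3$.

By the Torelli theorem for K3 surfaces, $\mathcal D_{Z'}/O(Z')$ is thus birational to the moduli space of elliptic K3 surfaces with a section, a fibre of type $I_4$ and a fibre of type $I_0^*$.

Place these fibres at $t=0$ and $t=\infty$. The surface is $y^2=x^3+A(t)x+B(t)$, with $\deg A\le6$ and $\deg B\le9$. Near the double root at $t=0$, the cubic has a unique critical point $p(t)\in\mathbb C[[t]]$, and the critical value vanishes to order four. Translating $x$ by $p\bmod t^4$ gives
$$y^2=x^3+a(t)x^2+t^4b(t)x+t^4c(t),\qquad \deg a\le3,\quad\deg b\le2,\quad\deg c\le5 .$$
This form is unique up to rescaling $t$ and $x$. A general such equation has the required fibres.

The moduli space is therefore birational to the quotient of $\mathbb C^{13}$ by a diagonal action of $(\mathbb C^*)^2$. Its function field is generated by eleven algebraically independent Laurent monomials, so it is rational. ∎

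## References

- [AM] M. Artin, D. Mumford, *Some elementary examples of unirational varieties which are not rational*, Proc. London Math. Soc. 25 (1972).
- [APS] A. Auel, R. Parimala, V. Suresh, *Quadric surface bundles over surfaces*, arXiv:1207.4105.
- [B1] A. Beauville, *Variétés de Prym et jacobiennes intermédiaires*, Ann. Sci. ENS 10 (1977).
- [B2] A. Beauville, *Antisymplectic involutions of holomorphic symplectic manifolds*, J. Topol. 4 (2011).
- [BGMP] V. Benedetti, J. Guéré, L. Manivel, N. Perrin, *Quantum cohomology and birational geometry of Verra fourfolds*, arXiv:2605.30450.
- [BHT] A. Bayer, B. Hassett, Y. Tschinkel, *Mori cones of holomorphic symplectic varieties of K3 type*, Ann. Sci. ENS 48 (2015).
- [BM] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).
- [CKKM] C. Camere, G. Kapustka, M. Kapustka, G. Mongardi, *Verra fourfolds, twisted sheaves and the last involution*, arXiv:1706.08955.
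- [Co] F. Cossec, *On the Picard group of Enriques surfaces*, Math. Ann. 271 (1985).
- [HS] D. Huybrechts, P. Stellari, *Equivalences of twisted K3 surfaces*, Math. Ann. 332 (2005).
- [HT] B. Hassett, Y. Tschinkel, *Spaces of sections of quadric surface fibrations over curves*, Contemp. Math. 564 (2012).
- [IKKR] A. Iliev, G. Kapustka, M. Kapustka, K. Ranestad, *Hyperkähler fourfolds and Kummer surfaces*, arXiv:1603.00403.
- [J] M. Joumaah, *Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type*, Math. Z. 283 (2016).
- [JMM] A. Jacovskis, R. Meinsma, R. Moschetti, *The Verra involution on special cubic fourfolds*, arXiv:2610.32952.
- [Ko] S. Kondō, *The rationality of the moduli space of Enriques surfaces*, Compositio Math. 91 (1994).
- [Ma] S. Ma, *Rationality of the moduli spaces of 2-elementary K3 surfaces*, J. Algebraic Geom. 24 (2015).
- [Mar] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, Springer Proc. Math. 8 (2011).
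- [MM] T. Matsusaka, D. Mumford, *Two fundamental theorems on deformations of polarized varieties*, Amer. J. Math. 86 (1964).
- [Mo] G. Mongardi, *A note on the Kähler and Mori cones of hyperkähler manifolds*, Asian J. Math. 19 (2015).
- [N] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
- [Sh] J. Shah, *A complete moduli space for K3 surfaces of degree 2*, Ann. of Math. 112 (1980).
- [vG] B. van Geemen, *Some remarks on Brauer groups of K3 surfaces*, Adv. Math. 197 (2005).
- [Y] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, Adv. Stud. Pure Math. 45 (2006).
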